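\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Classification of free parafermions]
{Clock Hamiltonians with independent couplings:\\
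classification of free parafermions\\ and their absence in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hamiltonians whose terms are products of $\Z_N$ clock and shift
operators, $N\ge3$, with one independent coupling per term, and determine
which of them have a free-parafermion spectrum. When the commutation phases
are $1$ and $\omega^{\pm1}$, the frustration graph must be an oriented
indifference graph, so the known sufficient condition is also necessary.
Arbitrary phases add only the freedom to replace a term by a group of terms
carrying a single mode. We then prove a no-go theorem that allows for flux
sectors as in Kitaev's honeycomb model. Let $N$ be prime, or let the phases be
$1$ and $\omega^{\pm1}$, and consider an $L\times L$ sample of any periodic
pattern of local terms whose frustration graph is connected in two directions.
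Then no energy level can be obtained by solving algebraic equations of degree
less than $e^{\gamma L^2}$, with $\gamma>0$, and no flux sector has a
free-parafermion spectrum with fewer modes than that. An exponential bound also
holds for Hermitian chains. The proof finds local reversible gates in the
monodromy group of the energy levels and shows that they generate an
alternating group of exponential degree.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{s:intro}

\subsection{Background}

Let $N\ge3$ and $\omega=e^{2\pi i/N}$, and let $Z_i,X_i$ be the clock and shift
operators on the $i$th of $n$ spins with $N$ states. Baxter \cite{B89} found
that the chain
\begin{equation}\label{baxter}
H=\sum_{i=1}^{n}c_iZ_i+\sum_{i=1}^{n-1}c_i'X_iX_{i+1}^{-1}
\end{equation}
has, for all values of the couplings, the spectrum
\begin{equation}\label{fp}
\omega^{\ell_1}\EE_1+\cdots+\omega^{\ell_n}\EE_n
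\qquad(\ell_1,\ldots,\ell_n\in\Z_N).
\end{equation}
Fendley \cite{F14} derived it from an algebra of shift operators and introduced
the name \emph{free parafermions}. The same form occurs in the open $\tau_2$
model \cite{B04,AYP14} and in multispin chains \cite{AP20}. Mann, Elman, Wood
and Chapman \cite{MEWC25} showed that it occurs whenever the frustration graph,
which records the noncommuting pairs of terms, is an oriented indifference
graph. Inoue, Kuniba, Terashima and Yagi \cite{IKTY26} traced it to a quantum
Frobenius property of the quantized six-vertex (Q6V) model at odd roots of
unity. Kuniba and Oikawa \cite{KO26} then realized every indifference graph in
that model.

These works leave two basic questions. The first is whether the list is
complete. The second is whether free parafermions can be local and
two-dimensional. The Q6V model lives on two-dimensional diagrams, but its
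Hamiltonians are sums over extended paths, and the search for local
two-dimensional ones is proposed in \cite[Sec.~7]{IKTY26}. For $N=2$ such
Hamiltonians exist. Kitaev's honeycomb model \cite{K06} is free in each flux
sector for all couplings, and so are large families described in
\cite{CF20,CEM23}. Its $\Z_N$ analogue \cite{BJTQ15} has conserved fluxes, but
no solution of it is known.

We answer both questions for Hamiltonians
\begin{equation}\label{ham}
H(c)=\sum_{v\in V}c_vh_v,\qquad
h_v^N=1,\qquad h_uh_v=\omega^{A_{uv}}h_vh_u,
\end{equation}
whose couplings $c_v$ are independent. Every operator on finitely many
$N$-state spins can be expanded in this form. Solvability for all $c$ is the
property enjoyed by \eqref{baxter} and by the honeycomb model. It is called
\emph{generic} solvability in \cite{REC26}.

\subsection{Classification}

Our first main result, Theorem~\ref{th:class}, describes all matrices $A$ for
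which \eqref{ham} has a free-parafermion spectrum for every $c$. If the entries
of $A$ are $0,\pm1$, as they always are for $N=3$, it reads
\[
\text{free-parafermion spectrum}\iff
\text{oriented indifference graph}.
\]
For general entries, one may also replace $\omega$ by another primitive root in
each connected component, and replace a term by a sum of terms whose $N$th power
is $\sum c_v^N$. Nothing else occurs. No transfer matrix or shift operator is
assumed in the proof.

\subsection{No-go theorem}

The classification concerns the whole spectrum, so it does not exclude a model
that is free one sector at a time. To reach such models we attach to
\eqref{ham} a \emph{complexity} $\dd(A)$. It is at most $d$ if even one
eigenvalue can be computed from $c$ by radicals and equations of degree at most
$d$. It is also at most $d$ if, in even one flux sector, all eigenvalues have
the form \eqref{fp} with $d$ modes. Baxter's chain has $\dd\le n$, and for
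Kitaev's model the corresponding number is at most the number of spins.

Let $N$ be prime, or let the entries of $A$ be $0,\pm1$. Our second main result,
Theorem~\ref{th:nogo}, states that
\begin{equation}\label{nogo0}
\dd(A)\ge \tfrac15N^{n-2}
\end{equation}
as soon as the frustration graph has an induced path on $2n-1$ vertices whose
first two edges carry different phases. For $N\ge3$, such a change of phase is
forced wherever three paths meet. This is the point at which parafermions differ
from fermions, and it has two consequences.
\begin{itemize}
\item[(i)] Every periodic local model whose frustration graph is connected in
two directions has $\dd\ge e^{\gamma L^2}$ in a box of side $L$
(Corollary~\ref{co:2d}).
\item[(ii)] Every Hermitian model has complexity exponential in the diameter of
each component of its frustration graph (Corollary~\ref{co:herm}).
\end{itemize}
Thus, within this class, the one-dimensionality and the non-Hermiticity of
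\eqref{baxter} are both necessary.

\subsection{Present work}

The closest earlier work is \cite{MEWC25}. We use its functional relation for
the sufficiency half of Theorem~\ref{th:class}. It is also observed there that
the commuting charges of that paper are available only in one dimension. That
observation limits one method of solution, whereas \eqref{nogo0} is a statement
about the eigenvalues themselves.

The proof of \eqref{nogo0} views the eigenvalues as algebraic functions of the
couplings. In a chain they are labeled by spin configurations, and a circuit of
one coupling around its exceptional points acts on the labels as a reversible
gate on two spins. For \eqref{baxter} these gates merely exchange the spins. We
show that a single gate of any other kind produces an alternating group of
exponential degree.

Galois groups have been computed for short Heisenberg chains; see \cite{BM26}
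and the references there. Shrinking supports by commutators is a classical
technique for permutation groups (cf.~\cite{DM96}), and its use to build up
conditional gates goes back to Barrington \cite{Ba89}. Sums of
$\omega$-commuting elements with scalar $N$th power are known in algebra as
Kummer spaces \cite{CGMRV}, where coefficients of central monomials are used in
the spirit of our Lemma~\ref{le:central}.

\subsection{Layout of the paper}

Section~\ref{s:free} fixes the setting and shows that the modes of a free model
are always given by the independence polynomial.

Section~\ref{s:class} contains the classification.

Section~\ref{s:mono} states the no-go theorem and constructs the gates.
Section~\ref{s:alt} studies the group they generate and completes the proof.

Section~\ref{s:app} treats two-dimensional and Hermitian models.

Section~\ref{s:out} summarizes the results and their limits.

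\section{Free-parafermion spectra}\label{s:free}

In this section we define freeness in terms of the spectrum alone and extract
two consequences. One identifies the modes, and the other is a vanishing
condition on the powers of $H$.

\subsection{Frustration graphs}

Throughout, $N\ge3$, $V$ is a finite set, and $A=(A_{uv})_{u,v\in V}$ is an
antisymmetric matrix over $\Z_N$ with zero diagonal. Let $\Alg$ be the algebra
defined by the relations in \eqref{ham}. It is a twisted group algebra of
$\Z_N^V$, hence semisimple. We fix an order on $V$ and write
\[
h^k=\prod_vh_v^{k_v},\qquad c^k=\prod_vc_v^{k_v},\qquad
|k|=\sum_vk_v,\qquad x_v=c_v^N .
\]
The normalized trace of the regular representation is denoted by $\tr$. It
satisfies $\tr h^k=0$ unless $k\equiv0 \bmod N$. A spin realization in which no
other monomial acts as a scalar, such as \eqref{baxter}, has the same normalized
trace. The irreducible representations of $\Alg$ are called \emph{sectors}. They
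are distinguished by the values of the central monomials, which are the fluxes
in a honeycomb model.

The \emph{frustration graph} $G$ has vertex set $V$, with $u$ adjacent to $v$
when $A_{uv}\ne0$. We write $u\sim v$ in this case, and $G[v]$ for the set
consisting of $v$ and its neighbors. A \emph{kink} is an induced path $u,v,w$
with $A_{uv}\ne A_{vw}$. This notion is unchanged by reversing the path.

\begin{lem}\label{le:leaves}
Suppose that $2A_{uv}\neq0$ whenever $u\sim v$. Let $Y$ be a connected induced
subgraph with three vertices $y_1,y_2,y_3$ of degree one, and join each pair of
them by a shortest path in $Y$. Then one of the three paths contains a kink.
\end{lem}

\begin{proof}
Let $z_i$ be the neighbor of $y_i$ in $Y$ and put $a_i=A_{y_iz_i}$. The path from
$y_i$ to $y_j$ is induced. Its first edge has the value $a_i$ and its last edge
the value $-a_j$. Without kinks we would have $a_1=-a_2=a_3=-a_1$.
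\end{proof}

\subsection{Modes and the independence polynomial}

\begin{definition}\label{def:free}
We say that $H(c)$ has a \emph{free-parafermion spectrum} with \emph{modes}
$\EE_1,\ldots,\EE_d\in\C$ if
\begin{equation}\label{free}
\tr f(H(c))=N^{-d}\sum_{\ell\in\Z_N^d}
f(\omega^{\ell_1}\EE_1+\cdots+\omega^{\ell_d}\EE_d)
\end{equation}
for every polynomial $f$. The matrix $A$ is \emph{free} if this holds for every
$c\in\C^V$, with modes depending on $c$.
\end{definition}

Zero modes can be added at will, and $d$ nonzero modes give more than $d$
distinct sums. We may therefore always take $d=N^{|V|}$. Setting couplings to
zero shows that every induced subgraph of a free model is free.

\begin{lem}\label{le:modes}
The power sums $\sum_j\EE_j^{Nm}$ are given by universal polynomials in the
moments $\tr H^i$. As functions of $c$, they are homogeneous polynomials of
degree $m$ in $x$. The set of $c$ for which $H(c)$ has a free-parafermion
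spectrum is Zariski closed.
\end{lem}

\begin{proof}
Put $E(z)=\sum_{m\ge0}z^{Nm}/(Nm)!$ and $\log E(z)=\sum_{m\ge1}b_mz^{Nm}$.
Condition \eqref{free} is equivalent to
\[
\log\tr e^{zH}=\sum_{m\ge1}b_mz^{Nm}\sum_j\EE_j^{Nm}.
\]
The left side is a series in $z^N$, and its coefficient of $z^{Nm}$ is a
homogeneous polynomial of degree $m$ in $x$. If no $b_m$ vanishes, this gives the
first two assertions. The third follows as well: the condition on $c$ is that
the elementary symmetric functions of degree greater than $N^{|V|}$, computed
from these power sums, vanish.

To see that $b_m\ne0$, put $E_j=\sum_m(-1)^mz^{Nm+j}/(Nm+j)!$ and $t_j=E_j/E_0$
for $0\le j<N$. Then $t_0=1$, and for $j\geq1$ we have $t_j(0)=0$ and
$t_j'=t_{j-1}+t_jt_{N-1}$. By induction on the exponent, the coefficient of
$z^{Nm+j}$ in $t_j$ is positive for all $m\ge0$ and $j\ge1$. Finally
$t_{N-1}=-(\log E_0)'$ and $\log E_0=\sum_m(-1)^mb_mz^{Nm}$.
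\end{proof}

\begin{prop}\label{pr:ind}
If $A$ is free, then
\begin{equation}\label{ind}
\prod_j(1-y\EE_j^N)=\sum_{I}(-y)^{|I|}\prod_{v\in I}x_v,
\end{equation}
where $I$ runs over the independent sets of $G$.
\end{prop}

\begin{proof}
Call the left side $\PP_G(y)$. By Lemma~\ref{le:modes} it is a polynomial in $x$
and $y$. Fix $v$ and let $c_v=t\to+\infty$ with the other couplings fixed. By
homogeneity, the numbers $(\EE_j/t)^N$ tend to $1,0,\ldots,0$, so we may choose
$\EE_1=t+o(t)$ and $\EE_j=o(t)$ for $j\ge2$. The eigenvalues of the form $t+o(t)$
are then the sums $\EE_1+\sum_{j\ge2}\omega^{\ell_j}\EE_j$, with equal weights.

By first-order perturbation theory, the same eigenvalues are $t+\mu+o(1)$, where
$\mu$ runs over the eigenvalues of the compression of $H-th_v$ to $\ker(h_v-1)$.
The compression removes the neighbors of $v$ and leaves
$H'=\sum_{u\notin G[v]}c_uh_u$. The normalized trace of $(H')^i$ on
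$\ker(h_v-1)$ equals $\tr(H')^i$. Hence the moments of
$\EE_1-t+\sum_{j\ge2}\omega^{\ell_j}\EE_j$ converge to those of $H'$.

The first moment gives $\EE_1-t\to0$. The higher moments and
Lemma~\ref{le:modes} give $\prod_{j\ge2}(1-y\EE_j^N)\to\PP_{G\setminus G[v]}(y)$.
Thus $\PP_G/x_v\to-y\PP_{G\setminus G[v]}$. Since $\PP_G$ is a polynomial in
$x_v$, we obtain
\[
\PP_G=\PP_{G\setminus v}-yx_v\PP_{G\setminus G[v]},
\]
which is the recursion satisfied by the right side of \eqref{ind}.
\end{proof}

Let $S$ be an independent set of maximum size. A \emph{base point} for $S$ is a
point $c^0$ whose couplings vanish off $S$ and are generic on $S$. Near $c^0$,
formula \eqref{ind} defines $|S|$ nonzero modes $\EE_s$ $(s\in S)$, equal to
$c_s$ at $c^0$. They are analytic in the $c_s$ $(s\in S)$ and the $x_v$
$(v\notin S)$, and the $N^{|S|}$ sums $\sum_s\omega^{\ell_s}\EE_s$ are distinct.

\subsection{Central monomials}

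Write $H^m=\sum_{|k|=m}W_kc^kh^k$. The coefficient $W_k$ is a sum of roots of
unity, one for each word in which $h_v$ occurs $k_v$ times.

\begin{lem}\label{le:central}
Let $A$ be free and let $S$ be an independent set of maximum size. If $h^k$ is
central and $k_v\not\equiv0\bmod N$ for some $v\notin S$, then $W_k=0$.
\end{lem}

\begin{proof}
Take a sector $\pi$. Near a base point, the eigenvalues of $\pi(H)$ are among the
distinct sums $\sum_s\omega^{\ell_s}\EE_s$, with constant multiplicities. Hence
the polynomial $\operatorname{Tr}\pi(H)^{|k|}$ depends on $c_v$ only through
$c_v^N$. Its coefficient of $c^k$ is $W_k\operatorname{Tr}\pi(h^k)$, and
$\pi(h^k)$ is a nonzero scalar.
\end{proof}

\section{Classification of free models}\label{s:class}

We state the classification, derive four local obstructions from
Section~\ref{s:free}, and show that they determine the global structure.

\subsection{Main result}

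An \emph{indifference ordering} of a graph is a total order of its vertices such
that $i<j<k$ and $i\sim k$ imply $i\sim j\sim k$. An \emph{oriented indifference
graph} is a graph with such an ordering and with all edges directed from the
smaller to the larger end.

A nonempty set $B\subset V$ is a \emph{single-mode block} if
\begin{equation}\label{block}
\Bigl(\sum_{v\in B}c_vh_v\Bigr)^N=\sum_{v\in B}x_v
\end{equation}
identically in $c$. It is necessarily a clique. A single vertex is an example. By
the quantum binomial theorem, so is a triangle in which $A_{12}=A_{13}$ and
$A_{23}$ are units of $\Z_N$.

\begin{thm}[Classification]\label{th:class}
Let $N\ge3$. The matrix $A$ is free if and only if every connected component of
$G$ has the following form. There are a unit $a\in\Z_N$, a graph on
$\{1,\ldots,n\}$ whose natural order is an indifference ordering, and a partition
of the component into single-mode blocks $B_1,\ldots,B_n$, such that for $i<j$,
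$u\in B_i$ and $v\in B_j$,
\begin{equation}\label{form}
A_{uv}=\begin{cases}a&\text{if } i\sim j,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
If all entries of $A$ are $0,\pm1$, then $A$ is free if and only if $G$, directed
by $u\to v$ for $A_{uv}=1$, is an oriented indifference graph.
\end{thm}

By Lemma~\ref{le:modes}, any other model has a free-parafermion spectrum only on
a proper algebraic subset of the couplings.

\subsection{Local obstructions}

In this subsection $A$ is free. Each lemma is proved by passing to the induced
subgraph in question.

\begin{lem}\label{le:unit}
If $u\sim v$, then $A_{uv}$ is a unit.
\end{lem}

\begin{proof}
Otherwise $\omega^{A_{uv}}$ has order $m$ with $1<m<N$. On the subgraph
$\{u,v\}$ the monomial $h_u^m$ is central and has $W_k=1$. This contradicts
Lemma~\ref{le:central} for $S=\{v\}$.
\end{proof}

\begin{lem}\label{le:kink}
There is no kink.
\end{lem}

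\begin{proof}
Let $u,v,w$ be an induced path and put $r=-A_{vw}/A_{uv}$. Represent $h_u$ and
$h_w$ by $\operatorname{diag}(\omega^m)$ and $\operatorname{diag}(\omega^{rm})$,
$m\in\Z_N$, and $h_v$ by the shift $m\mapsto m+A_{uv}$. The characteristic
polynomial of $H$ is
\[
\prod_{m\in\Z_N}(\lambda-\omega^mc_u-\omega^{rm}c_w)-x_v .
\]
Near a base point for $\{u,w\}$, the root close to $c_u+c_w$ must be
$\EE_u+\EE_w$. By \eqref{ind}, $\EE_u^N$ and $\EE_w^N$ are the solutions of
$(z-x_u)(z-x_w)=x_vz$. Therefore
\[
\frac{\partial(\EE_u+\EE_w)}{\partial x_v}\Big|_{x_v=0}
=\frac{c_u-c_w}{N(x_u-x_w)} .
\]
Computing the same derivative from the characteristic polynomial gives
\[
\prod_{m=1}^{N-1}\bigl((1-\omega^m)c_u+(1-\omega^{rm})c_w\bigr)
=N\,\frac{c_u^N-c_w^N}{c_u-c_w}.
\]
As a polynomial in $c_u/c_w$, the right side has distinct roots of modulus one.
The factor $m=1$ gives $|1-\omega^r|=|1-\omega|$, so $r=\pm1$. For $r=1$ the left
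side has a root of multiplicity $N-1\ge2$. Hence $r=-1$.
\end{proof}

\begin{lem}\label{le:hole}
There is no induced cycle of length $m\ge4$.
\end{lem}

\begin{proof}
Number the vertices by $\Z_m$. By Lemma~\ref{le:kink}, all $A_{i,i+1}$ equal one
unit $a$, so $h_1\cdots h_m$ is central. Put $\xi=\omega^{-a}$. A word containing
each letter once equals $\xi^{p-1}h_1\cdots h_m$, where $p$ counts the
$i\in\Z_m$ for which $h_{i+1}$ stands to the left of $h_i$.

The number $p$ is invariant under cyclic relabeling of the letters. Relabel so
that the last letter of the word is $h_m$. Then $p-1$ is the number of descents
in the sequence of positions of $h_1,\ldots,h_{m-1}$. It follows that
\[
W_{(1,\ldots,1)}=m\sum_{\sigma\in\mathfrak S_{m-1}}\xi^{\operatorname{des}\sigma}.
\]
The sum is an Eulerian polynomial, and these have only real zeros \cite{Fr10}.
Since $\xi$ is not real, this contradicts Lemma~\ref{le:central}.
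\end{proof}

For a nonzero $b\in\Z_N$, let $\langle b\rangle$ be its representative in
$\{1,\ldots,N-1\}$.

\begin{lem}\label{le:tri}
If $y,u,u'$ is a triangle and $e=A_{uu'}$, then
$\langle A_{yu}/e\rangle\ge\langle A_{yu'}/e\rangle$. Consequently:
\begin{itemize}
\item[(a)] No triangle has $A_{yu}=A_{uu'}=A_{u'y}$.
\item[(b)] If two distinct nonadjacent vertices $y,w$ are both adjacent to both
ends of an edge $uu'$, then $A_{yu}=A_{yu'}$.
\end{itemize}
\end{lem}

\begin{proof}
Put $i=N-\langle A_{yu'}/e\rangle$ and $j=\langle A_{yu}/e\rangle$. Then
$h_yh_u^ih_{u'}^j$ is central in the algebra of the triangle. A word with a
central product is unchanged by cyclic rotation, so we may rotate $h_y$ to the
front. The coefficient of this monomial is therefore, up to a phase, $i+j+1$
times the Gaussian binomial coefficient $\genfrac{[}{]}{0pt}{}{i+j}{i}$ at the
primitive root $\omega^e$. This is nonzero if $i+j<N$. Lemma~\ref{le:central}
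with $S=\{u\}$ gives $i+j\ge N$, which is the inequality.

In case (a) the inequality would read $1\ge N-1$. In case (b),
Lemma~\ref{le:kink} gives $A_{wu}=-A_{yu}$ and $A_{wu'}=-A_{yu'}$. The
inequalities for $y$ and for $w$ are then opposite to each other.
\end{proof}

\subsection{Necessity}

We use the theorem of Wegner and Roberts \cite{W67,R69} in its ordering form
\cite{LO93}: a graph has an indifference ordering if and only if it has no
induced cycle of length at least four and no induced claw, net or tent. The claw
is $K_{1,3}$. The net and the tent consist of a triangle $t_1,t_2,t_3$ and three
independent vertices $p_1,p_2,p_3$. In the net, $p_i\sim t_j$ exactly when $i=j$.
In the tent, $p_i\sim t_j$ exactly when $i\ne j$.

Let $A$ be free and $G$ connected. Cycles are excluded by Lemma~\ref{le:hole}.
The claw and the net have three vertices of degree one, so they are excluded by
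Lemmas~\ref{le:leaves}, \ref{le:unit} and \ref{le:kink}. In a tent,
Lemma~\ref{le:kink} gives
\[
A_{t_3t_2}=A_{t_2p_3}=A_{p_1t_2}=A_{t_2t_1}.
\]
Together with its cyclic permutations, this contradicts Lemma~\ref{le:tri}(a).
Hence $G$ has an indifference ordering.

In this ordering $G[j]$ is an interval $[j^-,j^+]$, and $j^-$ and $j^+$ are
nondecreasing in $j$. Call $j$ \emph{inner} if $G[j]$ is not a clique. Then
$j^-,j,j^+$ is an induced path, and we put $a_j=A_{j^-j}=A_{jj^+}$. For adjacent
vertices $i<j$, Lemma~\ref{le:kink} gives
\begin{equation}\label{two}
\begin{aligned}
i^+<j^+&\ \Longrightarrow\ j\text{ is inner and }A_{ij}=a_j,\\
i^-<j^-&\ \Longrightarrow\ i\text{ is inner and }A_{ij}=a_i.
\end{aligned}
\end{equation}

We claim that adjacent inner vertices $i<j$ have $a_i=a_j$. This is clear if both
inequalities in \eqref{two} hold. If $i^-=j^-$, then $y=i^-$ and $w=i^+$ are
nonadjacent, and $y<i<j<w$. Both are adjacent to $i$ and $j$, so
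Lemma~\ref{le:tri}(b) gives $a_i=A_{yi}=A_{yj}=a_j$. The case $i^+=j^+$ is
symmetric. Any two inner vertices are joined by a shortest path, whose
intermediate vertices are inner. Hence all $a_j$ equal one unit $a$.

Let $B_1,\ldots,B_n$ be the classes of vertices with the same $G[j]$. They are
intervals and cliques, and the quotient graph inherits an indifference ordering.
Adjacent vertices in different classes satisfy one of the inequalities in
\eqref{two}, which proves \eqref{form}.

Each $B_i$ is free, and by \eqref{ind} it has one mode. The difference of the two
sides of \eqref{block} is therefore nilpotent. It lies in the algebra spanned by
the elements $c^kh^k$, which has no zero divisors, as one sees from leading
monomials. So it vanishes, and $B_i$ is a single-mode block.

If the entries of $A$ are $0,\pm1$, we may assume $a=1$ after reversing the
order. By Lemma~\ref{le:tri}(a), each block is a tournament without directed
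triangles, hence linearly ordered. Inserting these orders exhibits $G$ as an
oriented indifference graph.

\subsection{Sufficiency}

We quote the following result of \cite{MEWC25}; see also \cite{KO26}. Let $\xi$
be a primitive $N$th root of unity. Let $H_1,\ldots,H_n$ be matrices attached to
the vertices of a graph with an indifference ordering, such that $H_i^N=z_i$ is a
scalar, $H_iH_j=\xi H_jH_i$ for adjacent $i<j$, and nonadjacent pairs commute.
Then the matrices $T(y)=\sum_I(-y)^{|I|}\prod_{i\in I}H_i$, summed over
independent sets, commute for different $y$ and satisfy
\begin{equation}\label{frob}
T(y)T(\xi y)\cdots T(\xi^{N-1}y)=\sum_I(-y^N)^{|I|}\prod_{i\in I}z_i .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:class}]
Necessity was shown above. For sufficiency we may assume that $G$ is connected,
since the regular representation is the tensor product of those of the
components. Apply \eqref{frob} with $H_i=\sum_{v\in B_i}c_vh_v$ and
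$\xi=\omega^a$. Its right side is $\prod_j(1-y^N\EE_j^N)$, with $\EE_j$ defined by
\eqref{ind}. After simultaneous triangularization, each eigenvalue of $T(y)$ must
be of the form $\prod_j(1-y\omega^{\ell_j}\EE_j)$. Hence each eigenvalue of $H$ is
a sum $\sum_j\omega^{\ell_j}\EE_j$.

At a base point these sums are distinct and occur with equal multiplicities. The
same holds nearby by continuity, and Lemma~\ref{le:modes} extends \eqref{free} to
all $c$.
\end{proof}

\section{Monodromy of the energy levels}\label{s:mono}

We now drop all conditions on multiplicities and ask only how hard the
eigenvalues are to compute. After stating the no-go theorem, we exhibit local
gates in the Galois group of a chain.

\subsection{Main result}

The eigenvalues of $H(c)$ in any representation of $\Alg$ are algebraic functions
of $c$.

\begin{definition}\label{def:cx}
The \emph{complexity} $\dd(A)$ is the least positive integer $d$ for which at
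least one of the following holds.
\begin{itemize}
\item[(S)] Some eigenvalue of $H(c)$ lies in a field obtained from $\C(c)$ in
finitely many steps, each of which adjoins a radical or a root of a polynomial of
degree at most $d$.
\item[(F)] There is a sector such that, for a Zariski dense set of $c$, all
eigenvalues of $H(c)$ in it have the form $\sum_{j=1}^d\omega^{\ell_j}\EE_j$, with
$\EE_1,\ldots,\EE_d$ depending only on $c$.
\end{itemize}
\end{definition}

Condition (F) allows parity constraints on the $\ell_j$ and says nothing about
how the modes are found. Condition (S) allows nested solutions, in which the
equation for the modes depends on other conserved quantities that are themselves
obtained from equations of degree at most $d$. A free model has $\dd(A)\le|V|$.

For the rest of the paper we assume
\begin{equation}\label{star}
N\text{ is an odd prime},\quad\text{or}\quad
N\ge3\text{ and all entries of $A$ are }0,\pm1.
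\end{equation}

\begin{thm}[No-go theorem]\label{th:nogo}
Suppose that $G$ contains an induced path $v_1,\ldots,v_{2n-1}$, $n\ge3$, with
$A_{v_1v_2}\ne A_{v_2v_3}$. Then
\[
\dd(A)\ge\tfrac15N^{n-2}.
\]
\end{thm}

\begin{example}
Baxter's chain \eqref{baxter} has $\dd\le n$. Replacing the single term $c_1Z_1$
by $c_1Z_1^{-1}$ creates a kink and raises the complexity to at least
$\frac15N^{n-2}$.
\end{example}

The proof has two steps, Propositions~\ref{pr:gates} and \ref{pr:alt}, which are
combined in Section~\ref{ss:proof}.

\subsection{The chain and its Galois group}\label{ss:chain}

Until Section~\ref{ss:proof}, $G$ is just the path. Write $s_i=v_{2i-1}$ and
$t_i=v_{2i}$, and put
\[
a_i=A_{s_it_i},\qquad r_i=A_{s_{i+1}t_i}/a_i,\qquad
\ww_i=\ee_i+r_i\ee_{i+1}\qquad(1\le i<n),
\]
where $\ee_1,\ldots,\ee_n$ is the standard basis of $\Z_N^n$. By \eqref{star},
$a_i$ and $r_i$ are units, and $r_i\neq\pm1$ can occur only for prime $N\ge5$. The
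hypothesis of Theorem~\ref{th:nogo} is $r_1\ne-1$.

The algebra acts on the space with basis $|\kk\rangle$, $\kk\in\Z_N^n$, by
\[
h_{s_i}|\kk\rangle=\omega^{k_i}|\kk\rangle,\qquad
h_{t_i}|\kk\rangle=|\kk+a_i\ww_i\rangle .
\]
All monomials $h^k$ with $k\not\equiv0$ are traceless, so the regular
representation is a multiple of this one. In particular, the characteristic
polynomial $F(\lambda)$ of $H$ has coefficients in $\C[x]$. The sectors are
spanned by the $N$ cosets of the subgroup generated by $\ww_1,\ldots,\ww_{n-1}$.

Let $\mathcal U$ be the set of $c$ such that all $c_{t_i}$ vanish and the $N^n$
numbers $\sum_i\omega^{k_i}c_{s_i}$ are distinct. It is connected. Near
$\mathcal U$ the roots of $F$ are analytic functions $\lambda_\kk$ that extend
these numbers. Those with $\kk$ in a given coset are the eigenvalues in the
corresponding sector.

We regard the Galois group $\GG$ of $F$ over $\C(x)$ as a group of permutations of
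$\Z_N^n$. Analytic continuation along any path that begins and ends in
$\mathcal U$, avoids multiple roots of $F$, and is closed in the variables $x$,
gives an element of $\GG$.

\subsection{Local gates}

Put $\delta_i(\kk)=k_i-k_{i+1}$ and define the \emph{gate}
\begin{equation}\label{gate}
\tau_i(\kk)=\kk+\varphi_i(\delta_i(\kk))\,\ww_i ,
\end{equation}
where $\varphi_i:\Z_N\to\Z_N$ is given by the following table.
\[
\begin{array}{c|c|l}
\text{type}& r_i & \varphi_i\\ \hline
\text{I} & 1 & \varphi_i(0)=1,\text{ and }\varphi_i=0\text{ elsewhere}\\
\text{II} & -1 & \varphi_i(\delta)=-\delta\\
\text{III} & \neq\pm1 & \varphi_i(0)=1,\ \varphi_i(1-r_i)=-1,
\text{ and }\varphi_i=0\text{ elsewhere}
\end{array}
\]
A gate of type II exchanges $k_i$ and $k_{i+1}$. In all three cases
\begin{equation}\label{once}
\varphi_i\text{ takes the value $1$ exactly once.}
\end{equation}

\begin{prop}\label{pr:gates}
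The group $\GG$ contains all translations of $\Z_N^n$ and the gates
$\tau_1,\ldots,\tau_{n-1}$.
\end{prop}

\begin{proof}
A path in $\mathcal U$ that multiplies $c_{s_i}$ by $\omega$ is closed in $x$ and
acts by $\kk\mapsto\kk+\ee_i$. This gives the translations.

Next start from a point of $\mathcal U$ and vary only $z=x_{t_i}$. Abbreviate
$r=r_i$, $b=c_{s_i}$ and $b'=c_{s_{i+1}}$. The roots of $F$ are
$\mu+\sum_{j\ne i,i+1}\omega^{k_j}c_{s_j}$, where $\mu$ solves one of the $N$
equations
\[
f_L(\mu)=z,\qquad
f_L(\mu)=\prod_{(k,k')\in L}(\mu-\omega^kb-\omega^{k'}b'),
\]
and $L$ runs over the lines in $\Z_N^2$ with direction $(1,r)$. Only finitely many
$z$ give multiple roots of $F$, so any loop in $z$ can be deformed to avoid them.
The simultaneous monodromy of these $N$ equations therefore lies in $\GG$, and it
acts on $(k_i,k_{i+1})$ alone.

\emph{Type I.} Here $f_L(\mu)=\mu^N-(\omega^kb+\omega^{k'}b')^N$ for any
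$(k,k')\in L$. For generic $b,b'$, the $N$ equations have different branch points.
A loop around the branch point of the line $k=k'$ multiplies the roots on that
line by $\omega$ and fixes all others. This is $\tau_i$.

\emph{Type II.} We use the classical identity
\[
\prod_{m\in\Z_N}(\mu-\omega^m\alpha-\omega^{-m}\beta)
=D_N(\mu,\alpha\beta)-\alpha^N-\beta^N,
\]
where $D_N$ is the Dickson polynomial. It shows that the roots are
$\mu=\omega^k\EE+\omega^{k'}\EE'$, where $\EE\EE'=bb'$ and
$\EE^N+(\EE')^N=b^N+(b')^N+z$. A path from $(\EE,\EE')=(b,b')$ to $(b',b)$ on the
curve $\EE\EE'=bb'$ is closed in $z$, and it exchanges $k$ and $k'$.

\emph{Type III.} Now $N$ is prime. First take $b=1-\omega^r$ and $b'=\omega-1$.
For $m\ne0$, the roots of $f_L$ labeled by $(k,k')$ and $(k+m,k'+rm)$ coincide if
and only if
\begin{equation}\label{coll}
(1-\omega^m)(1-\omega^r)=\omega^{j}(1-\omega)(1-\omega^{rm}),\qquad j=k'-k .
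\end{equation}
Replace $\omega$ by a variable $T$. The difference of the two sides vanishes at
$T=\omega$ and at $T=1$, so it is zero in $\Z[T]/(T^N-1)$. No terms cancel within
either side. Comparing the terms with positive sign gives
\[
\{0,m+r\}=\{j,j+1+rm\}
\]
as multisets. Hence $m+r=\pm(1+rm)$, that is, $(m-1)(1-r)=0$ or $(m+1)(1+r)=0$. So
$m=\pm1$. Reading each pair from the appropriate end, we may take $m=1$, and then
\eqref{coll} gives $j=0$.

The coinciding pairs are therefore $\{(k,k),(k+1,k+r)\}$, $k\in\Z_N$, and there is
exactly one on each line $L$. Thus each $f_L$ has one double root and otherwise
simple roots. After a small generic change of $b$ and $b'$, each $f_L$ has exactly
one critical value in a small disc about $z=0$, and it comes from a single simple
critical point. A loop in this disc that winds once around all these values
transposes the above pair on every line. This is $\tau_i$.
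\end{proof}

\section{Alternating groups generated by the gates}\label{s:alt}

In this section we show that, when $r_1\neq-1$, the gates generate permutations of
very small support. We construct one such permutation on three spins and then add
one spin at a time. Theorem~\ref{th:nogo} is deduced at the end.

\subsection{Triples}

For $2\le j\le n$, let $\Gamma_j$ be the group of permutations of $\Z_N^j$
generated by the translations and $\tau_1,\ldots,\tau_{j-1}$. Letting it fix the
last coordinate, we have $\Gamma_j\subset\Gamma_{j+1}$. By
Proposition~\ref{pr:gates}, $\Gamma_n\subset\GG$.

The group $\Gamma_j$ commutes with translation by $(1,\ldots,1)$, so it acts on
\[
\Omega_j=\Z_N^j/\Z_N(1,\ldots,1).
\]
We keep the symbols $\ee_i,\ww_i,\delta_i$ on $\Omega_j$. For $g\in\Gamma_j$, let
$\supp g\subset\Omega_j$ be the set of cosets that $g$ does not fix pointwise. We
call $g$ a \emph{triple} if $\supp g$ has three elements and $g$ permutes them
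cyclically.

\begin{prop}\label{pr:alt}
Let $r_1\ne-1$ and $n\ge3$. There is a subgroup $U\subset\Omega_n$ with
$|U|\ge N^{n-2}$ such that every three-element subset of a coset of $U$ is the
support of a triple in $\Gamma_n$.
\end{prop}

We use three elementary observations.

First, for $g,h\in\Gamma_j$ and $J=\supp g\cap\supp h$, one has
\begin{equation}\label{comm}
\supp(ghg^{-1}h^{-1})\subset J\cup g(J)\cup h(J).
\end{equation}
This is the usual inclusion for commutators of permutations, applied on $\Z_N^j$.
If $J$ is a single point, moved by both $g$ and $h$ in $\Omega_j$, the commutator
acts on $\Omega_j$ as a $3$-cycle. It is then a triple.

Second, identify $\Omega_{j+1}$ with $\Omega_j\times\Z_N$ by means of the first
$j$ coordinates and $\delta_j$. If $g\in\Gamma_j$ has support $Q$, then its support
in $\Omega_{j+1}$ is $Q\times\Z_N$. Moreover, $g$ moves every point of this set,
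because it leaves $k_{j+1}$ unchanged.

Third, in these coordinates the first component of $\tau_j(p,\delta)$ is
$p+\varphi_j(\delta)\ee_j$. Apply the first observation to $g$ and
$\tau_jg'\tau_j^{-1}$. Combining the three observations gives the following lemma.

\begin{lem}\label{le:step}
Let $g,g'\in\Gamma_j$ have supports $Q,Q'$. Suppose that exactly one pair
$(p,\delta)\in Q'\times\Z_N$ satisfies $p+\varphi_j(\delta)\ee_j\in Q$. Then
$\Gamma_{j+1}$ contains a triple.\qed
\end{lem}

\subsection{Three spins}

\begin{lem}\label{le:base}
If $r_1\ne-1$, then $\Gamma_3$ contains a triple.
\end{lem}

\begin{proof}
Identify $\Omega_2$ with $\Z_N$ by $\delta_1$, so that $\ee_2=-1$.

If $\tau_1$ has type I, its conjugates by translations have arbitrary one-point
supports. Lemma~\ref{le:step} applies with $Q=\{0\}$ and $Q'=\{1\}$, by
\eqref{once}.

Let $\tau_1$ have type III, so that $N\ge5$ is prime, and put $\beta=1-r_1$. The
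conjugates of $\tau_1$ by translations preserve each line $\kk+\Z_N\ww_1$. On every
such line $\delta_1$ is a bijective coordinate, on which they act as the
transpositions of $\delta$ and $\delta+\beta$. These generate the symmetric group
of $\Z_N$. Hence, for $p\ne q$, the group $\Gamma_2$ contains the involution
$g_{pq}$ that exchanges the points $\delta_1=p$ and $\delta_1=q$ on each line. Its
support is $\{p,q\}$.

If $\tau_2$ has type I or III, then $\varphi_2$ takes values in $\{0,\pm1\}$. Take
$Q=\{0,1\}$ and $Q'=\{2,3\}$. For $p\in Q'$, the condition
$p-\varphi_2(\delta)\in Q$ forces $p=2$ and $\varphi_2(\delta)=1$. So
Lemma~\ref{le:step} applies again.

It remains to treat $\tau_2$ of type II. Use the coordinates
$(\xi,\eta)=(k_1-k_2,k_1-k_3)$ on $\Omega_3$, which $\tau_2$ exchanges. The
involutions $g=g_{01}$ and $h=\tau_2g_{0\beta}\tau_2$ act by
\[
g:\ (0,\eta)\leftrightarrow(1,\eta+\beta^{-1}),\qquad
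h:\ (\xi,0)\leftrightarrow(\xi+1,\beta).
\]
Their supports meet in $J=\{0,1\}\times\{0,\beta\}$. By \eqref{comm}, the support
of $ghgh$ lies in the four columns $\xi=-1,0,1,2$, and it meets the column $\xi=2$
at most in the point $P=(2,\beta)$.

We have $gh(P)=(0,-\beta^{-1})$. If $\beta^2\ne-1$, then $h$ fixes this point and
$ghgh(P)=(1,0)$. If $\beta^2=-1$, then $ghgh(P)=(-1,0)$. In both cases $P$ is
moved. The support of $g_{23}$ consists of the columns $\xi=2,3$, and
$3\notin\{-1,0,1,2\}$ because $N\geq5$. Thus it meets the support of $ghgh$ only in
$P$, and the commutator of these two elements is a triple.
\end{proof}

\subsection{Adding spins}

\begin{lem}\label{le:blocks}
Let $r_1\neq-1$ and $j\ge3$, and suppose that $\Gamma_j$ contains a triple. Then
there is a subgroup $U\subset\Omega_j$ containing $\ww_1,\ldots,\ww_{j-1}$ such
that every three-element subset of a coset of $U$ is the support of a triple.
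\end{lem}

\begin{proof}
Join two points of $\Omega_j$ if they lie in the support of a common triple.
Conjugates of triples are triples, so the connected components form a
$\Gamma_j$-invariant partition. Invariance under translations shows that they are
the cosets of a nonzero subgroup $U$. A connected family of $3$-cycles generates
the alternating group on its support, and this group is transitive on
three-element subsets. This proves the last assertion.

Since $\tau_i$ permutes the cosets, \eqref{gate} gives
\begin{equation}\label{diff}
\bigl(\varphi_i(\delta+\delta_i(u))-\varphi_i(\delta)\bigr)\ww_i\in U
\qquad(u\in U,\ \delta\in\Z_N).
\end{equation}
Suppose $\delta_i(u)\ne0$, and choose $\delta$ with $\varphi_i(\delta)=1$. By
\eqref{once}, the coefficient $\gamma$ in \eqref{diff} is nonzero. It is a unit for
types I and III. For type II it equals $-\delta_i(u)$.

As $U\ne0$, some $u\in U$ has $\delta_i(u)\ne0$ for some $i$. If $i>1$, then
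$\gamma\ww_i\in U$ and $\delta_{i-1}(\gamma\ww_i)=-\gamma\ne0$. Descending in this
way, we reach $i=1$. Since $\tau_1$ is not of type II, we obtain $\ww_1\in U$.
Conversely, if $\ww_i\in U$ and $i+1<j$, then $\delta_{i+1}(\ww_i)=r_i$ is a unit.
The corresponding $\gamma$ is then a unit for every type, so $\ww_{i+1}\in U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:alt}]
Suppose that $\Gamma_j$ contains a triple, $j\ge3$, and take $U$ from
Lemma~\ref{le:blocks}. Let $\rho:\Omega_j\to\Omega_{j-1}$ forget the last
coordinate. Its kernel is $\Z_N\ee_j$. The images of $\ww_1,\ldots,\ww_{j-1}$
generate $\Omega_{j-1}$, so $\rho(U)=\Omega_{j-1}$ and $|U|\ge N^{j-2}$. In view of
Lemma~\ref{le:base}, it suffices to find a triple in $\Gamma_{j+1}$ when $j<n$.

Choose distinct $u_1,\ldots,u_4\in U$ with nonzero images such that
\[
\{\rho(u_1),\rho(u_2)\}\cap\{\rho(u_3),\rho(u_4)\}=\emptyset .
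\]
This is possible if $N^{j-2}\ge5$. Otherwise $j=3$ and $N\le4$, so $r_1=1$. Then
$U$ contains $\ww_1=-\ee_3$ and equals $\Omega_3$. We take $u_1,u_2$ in one
nonzero fiber of $\rho$, and $u_3,u_4$ in another.

The sets $Q=\ee_j+\{0,u_1,u_2\}$ and $Q'=\{0,u_3,u_4\}$ are supports of triples.
If $p\in Q'$ and $p+\varphi_j(\delta)\ee_j\in Q$, applying $\rho$ shows that $p=0$
and $\varphi_j(\delta)=1$. By \eqref{once}, Lemma~\ref{le:step} applies.
\end{proof}

\subsection{Proof of the no-go theorem}\label{ss:proof}

We return to a general graph $G$ containing the path. The symbols $F$, $\GG$ and
$\lambda_\kk$ continue to refer to the path, and $U$ is given by
Proposition~\ref{pr:alt}. We may assume $N^{n-2}\ge5$, since $\dd(A)\ge1$.

\begin{proof}[Proof of Theorem~\ref{th:nogo}]
\emph{Condition} (S). Let $f$ be the minimal polynomial over $\C(x)$ of an
eigenvalue satisfying (S). It divides the characteristic polynomial of the regular
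representation, so it is monic with coefficients in $\C[x]$. Setting the couplings
off the path to zero turns $f$ into a nonconstant divisor of a power of $F$. Since
$\GG$ is transitive, $F$ is irreducible, and this specialization is itself a power
of $F$.

A decomposition group maps onto the Galois group of the residue extension
\cite[Ch.~V, \S2.2, Thm.~2]{Bo}. Hence $\GG$ is a subquotient of the Galois group
of $f$. The triples supported in $U$ induce the alternating group on $U$, so this
alternating group is a subquotient too.

On the other hand, the $c_v$ are radicals over $\C(x)$. Taking normal closures in
(S) gives a tower of Galois extensions whose groups are abelian or are subgroups of
products of copies of $\mathfrak S_d$. Therefore every nonabelian simple
subquotient of the Galois group of $f$ has order at most $d!$. We conclude that
$|U|!/2\le d!$, and so $d\ge|U|\ge N^{n-2}$.

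\emph{Condition} (F). This condition says that the vector of eigenvalues lies in
one of finitely many linear subspaces of dimension at most $d$, one for each
assignment of the exponents $\ell_j$. The set of $c$ for which it holds is Zariski
closed, because the map from ordered roots to coefficients is finite. So it holds
for all $c$.

Set the couplings off the path to zero and pass to an irreducible constituent,
which is one of the $N$ sectors of Section~\ref{ss:chain}. On a small ball, the
analytic map formed by the $\lambda_\kk$ of this sector takes values in a finite
union of subspaces, hence in one of them. These functions therefore span a complex
vector space of dimension at most $d$. The translations in $\GG$ permute the
sectors transitively, so all the $\lambda_\kk$ together span a space of dimension
at most $Nd$.

Each coset of $U$ contains $\lfloor|U|/3\rfloor\ge|U|/5$ disjoint three-element
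subsets. Hence there are $m\ge N^{n-1}/5$ triples $g_1,\ldots,g_m\in\GG$ with
disjoint supports. Choose $\kk_i$ moved by $g_i$ and put
$y_i=(g_i-1)\lambda_{\kk_i}\ne0$. Then $(g_j-1)y_i=0$ for $j\ne i$, whereas
$(g_i-1)y_i\ne0$ because $g_i$ has finite order. So $y_1,\ldots,y_m$ are linearly
independent, and $Nd\ge N^{n-1}/5$.
\end{proof}

\section{Two-dimensional and Hermitian models}\label{s:app}

We apply Theorem~\ref{th:nogo} by locating a long kinked path. Assumption
\eqref{star} remains in force.

\subsection{Models of low complexity are one-dimensional}

\begin{cor}\label{co:width}
Suppose that, in some connected induced subgraph of $G$, three vertices lie at the
same distance from a vertex $o$ and at distance at least $\ell$ from one another.
Then $\dd(A)\ge N^{\ell/4-3}$. In particular, every sphere in $G$ is covered by two
balls of radius $4\log_N\dd(A)+12$.
\end{cor}

\begin{proof}
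We may assume $\ell>12$. Let $y_1,y_2,y_3$ be the three vertices, and let $Y$ be
the subgraph induced by three geodesics from $o$ to them. A neighbor of $y_i$ in
$Y$ must be the last or the next to last vertex of one of the geodesics. Since the
$y_i$ are far apart, each has degree one in $Y$.

Lemma~\ref{le:leaves} gives an induced path with at least $\ell$ edges that
contains a kink. Starting at the kink and proceeding toward the farther end, we
obtain an induced path with at least $\ell/2+2$ vertices. Theorem~\ref{th:nogo}
applies with $n=\lfloor\ell/4+3/2\rfloor\ge\ell/4+1/2$, and $5<N^{3/2}$ gives the
bound. The last assertion follows by taking a maximal separated subset of the
sphere.
\end{proof}

\subsection{Periodic lattice models}

Consider a $\Z^D$-periodic family of terms of finite range, with finitely many
terms per cell. Let $G_\infty$ be its frustration graph, and let $A_L$ be the
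matrix of the terms contained in a box of side $L$. The couplings remain
independent. We call the family \emph{connected in two directions} if some vertex
$o$ lies in the same component of $G_\infty$ as $o+g_1$ and $o+g_2$, for two
linearly independent $g_1,g_2\in\Z^D$. If this fails, each component is finite or
stays within a bounded distance of a line.

\begin{cor}\label{co:2d}
If the family is connected in two directions, there is $\gamma>0$ such that
$\dd(A_L)\ge e^{\gamma L^2}$ for all large $L$.
\end{cor}

\begin{proof}
All constants below are independent of $L$. Identify $\Z g_1+\Z g_2$ with $\Z^2$,
and choose a finite connected vertex set $K$ containing $o$, $o+g_1$ and $o+g_2$.
There is $R\ge1$ such that $K+z$ and $K+z'$ are disjoint and nonadjacent whenever
$|z-z'|>R$.

Draw in $\Z^2$ a tree $T$ made of three lattice paths starting at $0$. Let them
leave $0$ in different directions and then snake through three well separated
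squares of side proportional to $L$, with consecutive rows $2R$ apart. Each leg
then has length at least $\gamma_1L^2$. Two points of $T$ within distance $R$ in
the plane are within some distance $R_1$ in $T$. If the squares are small enough, a
translate of $Y=K+T$ lies in the box.

The set $Y$ is connected. For $y\in Y$, choose $z(y)\in T$ with $y\in K+z(y)$,
taking $z(o)=0$. Then
\[
R_1^{-1}\operatorname{dist}_T(z(y),z(y'))\le\operatorname{dist}_Y(y,y')
\le|K|\bigl(\operatorname{dist}_T(z(y),z(y'))+1\bigr).
\]
Take a geodesic in $Y$ from $o$ to a vertex over the end of the $i$th leg. Let
$y_i$ be its vertex at distance $m=\lfloor\gamma_1L^2/(2R_1)\rfloor$ from $o$. From
$y_i$ onward, $z$ stays at distance at least $m/|K|-1>R_1$ from $0$ in $T$, so it
cannot change legs. Hence $z(y_i)$ lies on the $i$th leg, and the $y_i$ are at
distance at least $2(m/|K|-1)/R_1$ from one another in $Y$. Now apply
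Corollary~\ref{co:width}.
\end{proof}

\begin{example}
In the $\Z_N$ honeycomb model of \cite{BJTQ15}, terms on different links fail to
commute exactly when the links share a site, and the phase is then
$\omega^{\pm1}$. With link-dependent couplings, Corollary~\ref{co:2d} applies for
every $N\ge3$, with or without the Hermitian conjugate terms. For $N=2$ the model
is Kitaev's. The argument breaks down there at Lemma~\ref{le:leaves}, since
$1=-1$ in $\Z_2$.
\end{example}

\subsection{Hermitian models}

A Hermitian Hamiltonian contains, along with each term $h_v$, the term
$h_{v^*}=h_v^{-1}$ with coupling $c_{v^*}=\overline{c_v}$. These couplings form a
Zariski dense set, and $c_v,c_{v^*}$ generate the same field as the real and
imaginary parts of $c_v$. Definition~\ref{def:cx} therefore applies to the
Hermitian family without change.

\begin{cor}\label{co:herm}
Suppose that every $v\in V$ has a partner $v^*$ with $A_{v^*u}=-A_{vu}$ for all
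$u$. If $G$ has an induced path with $\ell$ edges, then $\dd(A)\ge N^{\ell/2-3}$.
\end{cor}

\begin{proof}
We may assume $\ell>6$. Let the path be $v_1,v_2,\ldots$. Replacing $v_1$ by
$v_1^*$ gives another induced path and changes the sign of $A_{v_1v_2}$. One of the
two paths therefore begins with a kink. Apply Theorem~\ref{th:nogo} with
$n=\lfloor\ell/2\rfloor+1$.
\end{proof}

\section{Summary and outlook}\label{s:out}

For independent couplings, Theorem~\ref{th:class} shows that the oriented
indifference graphs of \cite{MEWC25} account for all free-parafermion spectra, up
to the choice of primitive root and the insertion of single-mode blocks. For odd
$N$ these graphs are realized in the Q6V model \cite{KO26}. In this sense the
quantum Frobenius property of \cite{IKTY26} is the only mechanism needed.
Under \eqref{star}, Theorem~\ref{th:nogo} and its corollaries show that neither
flux sectors nor nested solutions can produce a two-dimensional or an extended
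Hermitian example.

The independence of the couplings is a real hypothesis, and some hypothesis of this
kind is needed. Conjugating a stack of decoupled Baxter chains by a local circuit
of finite depth gives a local Hamiltonian in two dimensions with a free-parafermion
spectrum, whose coefficients are tied by algebraic relations. The coefficients of a
general Q6V Hamiltonian, such as that of the $\tau_2$ model, also satisfy
relations. Our results do not exclude tuned models of this kind, nor models with
spatially uniform couplings. They show that a positive answer to the question of
\cite{IKTY26}, in the range \eqref{star}, has to rely on such relations.

Three further problems remain:
(i) to list the single-mode blocks for arbitrary phases, which is a question about
Kummer spaces;
(ii) to remove assumption \eqref{star} for composite $N$, allowing for the
free-fermion models contained in even $N$; and
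(iii) to determine the complexity of the periodic Baxter chain
\cite{AB18,LLB26}, which is not free by Lemma~\ref{le:hole} but has no kink.

\end{document}
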